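\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{The Maximum Principle for Stochastic PDEs with Obstacle\\
without Moser or De Giorgi Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the maximum principle of Denis, Matoussi and Zhang for
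local solutions of quasilinear stochastic PDEs with obstacle. It\^o's formula
for a convex function with a pole, Sobolev's inequality and one stopping time
yield a good-$\lambda$ inequality for the uniform norm. The argument covers all
moments $p>0$ and all bounded domains, under the usual contraction condition.
\end{abstract}

\section{Introduction}

This note concerns the reflected equation
\begin{equation}\label{eq}
\left\{\begin{aligned}
&du_t=\dv\big(a\nabla u_t+g_t(u_t,\nabla u_t)\big)dt+f_t(u_t,\nabla u_t)dt
 +\sum_{j\ge1}h_{j,t}(u_t,\nabla u_t)dB^j_t+\nu(dt,dx),\\
&u\ge S,\qquad u_0=\xi,
\end{aligned}\right.
\end{equation}
on a bounded domain $\cO\subset\R^d$. The matrix $a$ is measurable and uniformly
elliptic, the obstacle $S$ lies below a solution $S'$ of a linear SPDE, and the
measure $\nu\ge0$ acts only where $u=S$. Denis, Matoussi and Zhang solved this
problem in \cite{DMZa}. In \cite{DMZ} they estimated the moments of
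$\sup(u-M)^+$ for a local solution $u$ which lies below a real It\^o process $M$
on the lateral boundary.

Their proof runs the stochastic Moser iteration of \cite{DMS} for bounded data
and null boundary values. It reaches general data by approximation, and local
solutions by a comparison theorem. For linear equations without obstacle,
Dareiotis and Gerencs\'er \cite{DG} refined the Moser scheme so as to obtain all
moments under the natural parabolicity condition. Stochastic De Giorgi iterations
were developed by Hsu, Wang and Wang \cite{HWW} and by Qiu \cite{Qiu}, and were
applied to obstacle problems by Yang and Zhang \cite{YZ}; see \cite{RZ} for a
recent use. Each of these proofs controls a martingale along an infinite sequence
of exponents or levels.

Our purpose is to prove the maximum principle with no such scheme. The full
statement is Theorem \ref{main}, which may be summarized as follows.

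\begin{theorem}
Let $p>0$ and let $u$ be a local solution of \eqref{eq} with $u\le M$ on
$\partial\cO$. Then
\[
E\|(u-M)^+\|_{\infty,\infty;t}^p\le k(p,t)\,E\,\mathcal C_t^{\,p},
\qquad t\in[0,T],
\]
where $\mathcal C_t$ is a sum of explicit norms of the data of $u$, $S'$ and $M$,
and of a bound $N$ for $|S'-M|$ on $\partial\cO$.
\end{theorem}

The case $N=0$ gives the main estimate of \cite{DMZ} (Theorem 4.6 there; we use
the arXiv numbering). We do not need its hypotheses $p\ge2$ and
$\alpha+\beta^2/2+72\beta^2<\lambda$, nor a Lipschitz boundary. Two conditions
are used in the proof in \cite{DMZ} but are missing from the printed statement:
$S'=M$ on $\partial\cO$, and the positivity of the integrability parameter
$\theta$. Examples \ref{exN} and \ref{extheta} show that the printed estimate is
false if either is dropped. This is why $N$ appears above and why we take
$\theta>0$.

Here is the idea. Let $v=u-S'$ have small data on a short time interval, and put
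\[
\varphi(r)=\Big(\frac{(r-1)^+}{2-r}\Big)^{\mu},\qquad r<2 .
\]
Two derivatives raise the order of the pole only from $\mu$ to $\mu+2$, so
$\varphi''\le c(1+\varphi^{1+2/\mu})$. For large $\mu$, Sobolev's inequality
compensates for this loss. The energy $Z$ of $\sqrt{\varphi(v)}$ then satisfies
\[
Z\le(\text{small constant})\times(1+Z)^{\chi}+\text{martingale}
\]
for some $\chi>1$. Hence $Z$ stays below $1$ with high probability, and $v$
cannot cross the pole while $Z$ is bounded. We use only that the stopped
martingale has mean zero. Its bracket, which is the origin of the term
$72\beta^2$, is never estimated. The argument applies directly to local solutions
with unbounded data, so neither preliminary $L^l$ bounds nor a comparison theorem
are required.

Several ingredients are borrowed. The subtraction of $S'$ and the localization by
a cutoff come from \cite{DMZ}, and the quadratic continuation of a test function
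from \cite{DMS}. The stopping argument is the one behind Lenglart's inequality
\cite{Len}, and good-$\lambda$ inequalities are due to Burkholder and Gundy (see
\cite{Bur}). Singular test functions also have precedents. One is used in
\cite[Theorem 8.16]{GT}, together with Moser's iteration, and It\^o's formula is
applied to a singular functional in \cite{BOS} for Allen--Cahn equations. We have
not found them used as a substitute for the iteration.

Section 2 fixes the setting and states the results we quote. Section 3 contains
the estimate of the uniform norm. Section 4 deduces the maximum principle and
gives the two examples. The Appendix constructs cutoff functions in domains whose
boundary is not Lipschitz.

\section{Preliminaries}

\subsection{$L^{p,q}$-spaces}

We write $\|\cdot\|_r$ for the norm of $L^r(\cO)$ and $\|\cdot\|_{r,q;t}$ for
that of $L^q(0,t;L^r(\cO))$. Sobolev's inequality
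$\|w\|_{2^*}\le c_S\|\nabla w\|_2$ holds on $H^1_0(\cO)$ with $2^*=2d/(d-2)$ if
$d\ge3$, with any fixed $2^*\in(2,\infty)$ if $d=2$, and with $2^*=\infty$ if
$d=1$. Define $\kappa$ by $1/\kappa=1-2/2^*$, so that $\kappa=d/2$ if $d\ge3$.
Fix $\theta\in(0,1)$ and set
\[
\Gamma^*_\theta=\Big\{(r,q)\in[1,\infty]^2:\ \frac\kappa r+\frac1q=1-\theta\Big\},
\qquad \chi=1+\frac\theta\kappa>1 .
\]
As in \cite{DMS,DMZ}, $\|\rho\|^*_{\theta;t}$ is the infimum of
$\sum_i\|\rho_i\|_{r_i,q_i;t}$ over all finite decompositions $\rho=\sum_i\rho_i$
with $(r_i,q_i)\in\Gamma^*_\theta$. This norm increases with $|\rho|$, and
\begin{equation}\label{endpoint}
\|\rho\|^*_{\theta;t}\le\|\rho\|_{\infty,1/(1-\theta);t}.
\end{equation}
We use Sobolev's inequality in the following standard parabolic form.

\begin{lemma}\label{sobolev}
There is $c=c(c_S,\chi,|\cO|)$ such that, for every interval $I\subset[0,t]$ of
length at most $1$ and every $w\in L^\infty(I;L^2(\cO))\cap L^2(I;H^1_0(\cO))$,
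\[
\int_I\!\int_\cO|\rho|\,(1+|w|^{2\chi})\,dx\,ds\le
c\,\|\rho\1_I\|^*_{\theta;t}
\Big(1+\sup_{s\in I}\|w_s\|_2^2+\int_I\|\nabla w_s\|_2^2\,ds\Big)^{\chi}.
\]
\end{lemma}

\begin{proof}
Extend $w$ by $0$ outside $I$. By H\"older's inequality it suffices to bound the
$L^{r',q'}$ norms of $\1_I$ and $|w|^{2\chi}$, where $(r',q')$ is conjugate to a
pair in $\Gamma^*_\theta$. The first is at most $1\vee|\cO|$. For the second, put
$\vartheta=1/(\chi q')\in(0,1)$. Since $\kappa/r'+1/q'=\kappa\chi$, we have
$\frac1{2\chi r'}=\frac{1-\vartheta}2+\frac\vartheta{2^*}$, and therefore
\[
\|w\|_{2\chi r',2\chi q';t}
\le\|w\|_{2,\infty;t}^{1-\vartheta}\|w\|_{2^*,2;t}^{\vartheta}
\le\|w\|_{2,\infty;t}^{1-\vartheta}\big(c_S\|\nabla w\|_{2,2;t}\big)^{\vartheta}.
\qedhere
\]
\end{proof}

\subsection{Hypotheses}

Fix $T>0$. The $B^j$ are independent Brownian motions for a filtration
$(\mathcal F_t)$ satisfying the usual conditions. The matrix $a(x)$ is symmetric
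and measurable, with eigenvalues in $[\lambda,\Lambda]\subset(0,\infty)$. The
coefficients $f,g,h$ are predictable functions of $(t,\omega,x,y,z)$ with values
in $\R$, $\R^d$ and $\ell^2$. Initial values are $\mathcal F_0$-measurable. A
field is called \emph{locally square integrable} if it is square integrable on
$\Omega\times[0,T]\times\cO'$ for every $\cO'\Subset\cO$.

\medskip\noindent\textbf{Assumption (H).} There are $C,\alpha,\beta\ge0$ with
$\gamma:=\lambda-\alpha-\beta^2/2>0$ such that, uniformly in $(t,\omega,x)$,
\begin{align*}
|f(y,z)-f(y',z')|&\le C|y-y'|+C|z-z'|,\\
|g(y,z)-g(y',z')|&\le C|y-y'|+\alpha|z-z'|,\\
|h(y,z)-h(y',z')|&\le C|y-y'|+\beta|z-z'|.
\end{align*}

\noindent\textbf{Assumption (HIL).} The fields $\xi$, $f(0,0)$, $g(0,0)$,
$h(0,0)$ are locally square integrable.

\medskip
The letter $c$ denotes constants which depend only on the \emph{structure
constants} $\lambda$, $\Lambda$, $C$, $\alpha$, $\beta$, $\theta$, $d$, $2^*$ and
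$|\cO|$.

\subsection{Weak solutions}

Let $\cH_T$ be the space of predictable $H^1_0(\cO)$-valued processes with
\[
E\Big(\sup_{t\le T}\|u_t\|_2^2+\|\nabla u\|_{2,2;T}^2\Big)<\infty .
\]
Let $\cH_{loc}$ consist of the predictable $H^1_{loc}(\cO)$-valued processes for
which this holds on every $\cO'\Subset\cO$. A \emph{cutoff} is a function
$\zeta\in C_c^\infty(\cO)$ with $0\le\zeta\le1$.

The notion of solution rests on Pierre's parabolic potential theory
\cite{Pi1,Pi2}, which is summarized in \cite[Section 3]{DMZa}. A positive Radon
measure $\nu$ on $[0,T)\times\cO$ is \emph{regular} if
$\nu=\partial_tU-\dv(a\nabla U)$ for a parabolic potential
$U\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0)$. A function is
\emph{quasi-continuous} if it becomes continuous after the removal of open sets
of arbitrarily small parabolic capacity. Regular measures do not charge sets of
zero capacity, and an a.e.\ inequality between quasi-continuous functions holds
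outside such a set. We always work with quasi-continuous versions.

\begin{definition}[\cite{DMZ}]
Let $S$ be an adapted, a.s.\ quasi-continuous field with $S_0\le\xi$. A
\emph{local solution} of \eqref{eq} is a pair $(u,\nu)$ such that, almost surely:
\begin{enumerate}
\item $u\in\cH_{loc}$ is quasi-continuous, $u_0=\xi$ and $u\ge S$ a.e.;
\item $\nu$ is a random measure and $\zeta\nu$ is regular for every cutoff $\zeta$;
\item the equation holds weakly on each interval $[0,t]$, against test functions
in $C_c^\infty(\R_+)\otimes C^2_c(\cO)$;
\item $\int(u-S)\,d\nu=0$, so that $\nu$ is carried by $\{u=S\}$.
\end{enumerate}
It is a \emph{solution with null boundary values} if also $u\in\cH_T$ and $\nu$
is regular.
\end{definition}

\noindent\textbf{Assumption (OL).} $S\le S'$ a.e., where $S'\in\cH_{loc}$ is a
weak solution of
\[
dS'_t=\dv(a\nabla S'_t+g'_t)\,dt+f'_t\,dt+\sum_jh'_{j,t}\,dB^j_t .
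\]

\noindent\textbf{Assumption (HOL).} $S'_0$ and the predictable fields $f',g',h'$
are locally square integrable.

\medskip
From the theory of \eqref{eq}, our proof uses only the following two facts. They
are Theorems 3 and 5 of \cite{DMZa}; for the second, see also
\cite[Section 3.2]{DMZw}.

\begin{proposition}\label{ito}
Suppose that $f,g,h$ do not depend on $(y,z)$, and that $\xi,f,g,h$ are square
integrable on $\Omega\times[0,T]\times\cO$.
\begin{enumerate}
\item[(i)] The solution in $\cH_T$ of the equation without obstacle has a
quasi-continuous version.
\item[(ii)] Let $(u,\nu)$ be the solution with null boundary values for an
obstacle $S\le0$. Its paths are continuous in $L^2(\cO)$. If $\varphi\in C^2(\R)$
has a bounded second derivative and $\varphi(0)=\varphi'(0)=0$, then a.s., for
all $t\le T$,
\begin{align*}
\int_\cO\varphi(u_t)\,dx={}&\int_\cO\varphi(\xi)\,dx
+\int_0^t\!\!\int_\cO\varphi'(u)\,d\nu
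+\sum_j\int_0^t\!\!\int_\cO\varphi'(u)h_j\,dx\,dB^j_s\\
&+\int_0^t\!\!\int_\cO\Big[\varphi'(u)f
+\varphi''(u)\Big(\tfrac12|h|^2-(a\nabla u+g)\cdot\nabla u\Big)\Big]dx\,ds .
\end{align*}
\end{enumerate}
\end{proposition}

Applying (i) to $\zeta S'$, with $\zeta$ in a partition of unity, shows that $S'$
has a quasi-continuous version.

\begin{definition}\label{bdry}
For two random fields, we write $X\le X'$ \emph{on $\partial\cO$} if
$X\le X'+w$ a.e.\ for some $w\in L^2(\Omega\times[0,T];H^1_0(\cO))$.
\end{definition}

This is implied by the condition $(X-X')^+\in\cH_T$ of \cite{DMZ}, and such
inequalities can be added. They enter the proof through the next lemma.

\begin{lemma}\label{cutoff}
For every $w\in L^2(\Omega\times[0,T];H^1_0(\cO))$ there are deterministic
cutoffs $\zeta_i$ with $\zeta_i\to1$ pointwise and
$\|w\nabla\zeta_i\|_{2,2;T}\to0$ a.s.
\end{lemma}

If $\partial\cO$ is Lipschitz, a subsequence of the usual cutoffs will do, by
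Hardy's inequality for $w/\operatorname{dist}(\cdot,\partial\cO)$. A proof for
any bounded domain is in the Appendix.

\section{$L^p$-estimate for the uniform norm}

In this section $(v,\nu)$ is a local solution of \eqref{eq} for an obstacle
$S\le0$. The coefficients $f,g,h$ are locally square integrable predictable
fields which do not depend on $(y,z)$. We assume that, on $\{v>0\}$,
\begin{equation}\label{growth}
f\le F+Cv+C|\nabla v|,\qquad |g|\le G+Cv+\alpha|\nabla v|,\qquad
|h|\le G+Cv+\beta|\nabla v|,
\end{equation}
where $F,G\ge0$ are predictable fields and $C,\alpha,\beta$ are as in (H).

\begin{theorem}\label{core}
Suppose that $v\le N$ on $\partial\cO$ for a random variable $N\ge0$. Then, for
all $p>0$ and $t\le T$,
\[
E\|v^+\|^p_{\infty,\infty;t}\le k(p,t)\,E\big(\|v_0^+\|_\infty+L\big)^p,
\qquad L:=N+\|F\|^*_{\theta;t}+\big(\|G^2\|^*_{\theta;t}\big)^{1/2},
\]
where $k(p,t)$ depends only on $p$, $t$ and the structure constants.
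\end{theorem}

For the proof we fix $t$, assume as we may that $L<\infty$ a.s., and put
$\rho=1+F+G^2$.

\subsection{The test function and the energy inequality}

\begin{lemma}\label{test}
There are functions $\varphi_n\in C^2(\R)$, $n\ge1$, which vanish on
$(-\infty,1]$, have bounded nondecreasing second derivatives, and satisfy
\begin{equation}\label{key}
\varphi_n\ge n\ \text{ on }[2,\infty),\qquad
r^2\varphi_n''(r)\le c\,\big(1+\varphi_n(r)^\chi\big)\ \text{ on }\R,
\end{equation}
with $c$ independent of $n$.
\end{lemma}

\begin{proof}
Fix $\mu\ge3$ with $\mu+2\le\mu\chi$. For $r<2$ let $y=(r-1)^+/(2-r)$ and
$\varphi=y^\mu$. On $(1,2)$ we have $y'=(1+y)^2$, so
\[
\varphi''=\mu(\mu-1)y^{\mu-2}(1+y)^4+2\mu y^{\mu-1}(1+y)^3 .
\]
Thus $\varphi''$ is nondecreasing and
$\varphi''\le c(1+y)^{\mu+2}\le c(1+\varphi^\chi)$. Choose $r_n\in(1,2)$ with
$\varphi(r_n)=n$. Let $\varphi_n$ equal $\varphi$ up to $r_n$, and continue it by
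its second order Taylor polynomial at $r_n$. It remains to check the second bound
for $r>r_n$, and there
\[
r^2\varphi_n''(r)\le\big(8+2(r-r_n)^2\big)\varphi''(r_n)
\le c(1+n^\chi)+4\varphi_n(r)\le c\big(1+\varphi_n(r)^\chi\big).\qedhere
\]
\end{proof}

Since $\varphi_n''$ is nondecreasing, integration from $0$ gives
\begin{equation}\label{convex}
0\le\varphi_n'(r)\le r\varphi_n''(r),\qquad
\varphi_n'(r)^2=2\int_0^r\varphi_n'\varphi_n''\le2\varphi_n(r)\varphi_n''(r),
\qquad r\ge0 .
\end{equation}

\begin{lemma}\label{energy}
Let $\zeta$ be a cutoff, $z=\zeta v$ and $W=\sqrt{\varphi_n(z)}$. There is a
continuous local martingale $\cM$ such that a.s., for all $t_0\le s\le t$,
\[
\|W_s\|_2^2+\gamma\int_{t_0}^s\|\nabla W\|_2^2\le\|W_{t_0}\|_2^2
+c_0\int_{t_0}^s\!\int_\cO\varphi_n''(z)\big(\rho z^2+v^2|\nabla\zeta|^2\big)
+\cM_s-\cM_{t_0},
\]
where $c_0$ depends only on the structure constants.
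\end{lemma}

\begin{proof}
Multiplying the test functions by $\zeta$, we see that $(z,\zeta\nu)$ is a
solution with null boundary values for the obstacle $\zeta S\le0$ and the square
integrable coefficients
\[
\hat f=\zeta f-(a\nabla v+g)\cdot\nabla\zeta,\qquad
\hat g=\zeta g-v\,a\nabla\zeta,\qquad \hat h=\zeta h .
\]
Apply Proposition \ref{ito}(ii) to $\varphi_n(z)$. The measure term vanishes,
because $\nu$ is carried by $\{v=S\}$, where $z\le0$. The other integrands vanish
outside $\{z>1\}$. On this set put $R=z+G+v|\nabla\zeta|$. From \eqref{growth}
and $\zeta|\nabla v|\le|\nabla z|+v|\nabla\zeta|$ we get
\[
|\hat g|\le\alpha|\nabla z|+cR,\qquad |\hat h|\le\beta|\nabla z|+cR,
\]
\[
z\hat f=z\zeta f-(a\nabla z+\hat g)\cdot v\nabla\zeta\le zF+cR\,(R+|\nabla z|).
\]
By the first inequality of \eqref{convex} and Young's inequality, the $dx\,ds$
integrand is at most
\[
\varphi_n''(z)\big[-\gamma|\nabla z|^2+cR|\nabla z|+cR^2+zF\big]
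\le\varphi_n''(z)\big[-\tfrac\gamma2|\nabla z|^2+c\,(R^2+zF)\big].
\]
Since $z>1$, we have $R^2+zF\le3(\rho z^2+v^2|\nabla\zeta|^2)$. Finally, the
second inequality of \eqref{convex} shows that $\sqrt{\varphi_n}$ is $C^1$ and
Lipschitz, so that $W$ takes values in $H^1_0(\cO)$, and that
$|\nabla W|^2\le\frac12\varphi_n''(z)|\nabla z|^2$.
\end{proof}

\subsection{A good-$\lambda$ inequality}

\begin{lemma}\label{good}
For each $\delta>0$ there is $\varepsilon\in(0,\frac12]$, depending only on
$\delta$ and the structure constants, with the following property. Let
$I=[t_0,t_1]\subset[0,t]$ have length at most $\varepsilon$, and put
$V=\esssup_{I\times\cO}v^+$ and $K=\|v_{t_0}^+\|_\infty+L$. Then
\[
P(V>2\ell,\ K\le\varepsilon\ell)\le\delta\,P(V>\ell)\qquad\text{for all }\ell>0 .
\]
\end{lemma}

\begin{proof}
The hypotheses are preserved when the solution and all its data are divided by
$\ell$, so we take $\ell=1$. Write $v\le N+w$ as in Definition \ref{bdry}, and
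let $\zeta_i$ be the cutoffs of Lemma \ref{cutoff}. We use Lemma \ref{energy}
with $\varphi_n$ and $\zeta=\zeta_i$. Let
$\Omega_0=\{\|v_{t_0}^+\|_\infty\le1\}\in\mathcal F_{t_0}$ and, for $s\in I$,
\[
A_s=c_0\int_{t_0}^s\!\int_\cO\varphi_n''(z)\big(\rho z^2+v^2|\nabla\zeta_i|^2\big),
\qquad Y_s=\1_{\Omega_0}\,(A_s+\cM_s-\cM_{t_0}).
\]
These processes are finite by Lemma \ref{sobolev}, continuous and adapted. On
$\Omega_0$ we have $W_{t_0}=0$, and hence
\begin{equation}\label{Y}
\|W_s\|_2^2+\gamma\int_{t_0}^s\|\nabla W\|_2^2\le Y_s\qquad\text{on }\Omega_0 .
\end{equation}
In particular $Y\ge0$. Define
\[
\tau=t_1\wedge\inf\{s\in I:\ Y_s\ge1\text{ or }A_s\ge\delta\}.
\]
The martingale part of $Y$ is bounded up to time $\tau$. Moreover
$A_\tau\le\delta$, and $A$ vanishes on $\{V\le1\}$. Optional stopping gives
\begin{equation}\label{stop}
P(Y_\tau=1)\le EY_\tau\le EA_\tau\le\delta\,P(V>1).
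\end{equation}

We now argue pathwise on the event $\{K\le\varepsilon\}\subset\Omega_0$. There
\[
\|\rho\1_I\|^*_{\theta;t}\le\varepsilon^{1-\theta}+\varepsilon+\varepsilon^2
\le3\varepsilon^{1-\theta}
\]
by \eqref{endpoint}. Also $N\le\frac12$, so $v\le2w$ wherever $v>1$. We bound
$A_\tau$ by \eqref{key}, and then apply Lemma \ref{sobolev} to $W$ on
$[t_0,\tau]$, where the left side of \eqref{Y} is at most $1$:
\begin{equation}\label{A}
A_\tau\le c\int_{t_0}^\tau\!\int_\cO\rho\,(1+W^{2\chi})
+C_n\|w\nabla\zeta_i\|^2_{2,2;T}
\le c_1\varepsilon^{1-\theta}+C_n\|w\nabla\zeta_i\|^2_{2,2;T}.
\end{equation}
Here $C_n=4c_0\sup\varphi_n''$, and $c_1$ depends only on the structure
constants. Choose $\varepsilon$ so that $c_1\varepsilon^{1-\theta}<\delta$.

Let $|\cdot|$ denote Lebesgue measure on $I\times\cO$, and consider the event
\[
\Omega_n=\big\{K\le\varepsilon,\ \ |\{v>2\}|>1/n\big\},\qquad n\ge1 .
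\]
Almost surely on $\Omega_n$, for all large $i$, we have $A_\tau<\delta$ by
\eqref{A}, and $|\{\zeta_iv>2\}|>1/n$. For such $i$ we must have $Y_\tau=1$.
Indeed, otherwise $\tau=t_1$, and \eqref{key} and \eqref{Y} give
\[
1<n\,|\{\zeta_iv>2\}|\le\int_I\|W_s\|_2^2\,ds\le\varepsilon ,
\]
which is absurd. Fatou's lemma as $i\to\infty$ and \eqref{stop} now yield
$P(\Omega_n)\le\delta P(V>1)$. As $n\to\infty$, the events $\Omega_n$ increase to
$\{K\le\varepsilon,\ V>2\}$.
\end{proof}

\subsection{Proof of Theorem \ref{core}}

Use Lemma \ref{good} with $\delta=2^{-p-1}$. For every finite $R>0$,
\[
2^{-p}E(V\wedge R)^p\le\int_0^Rp\,\ell^{p-1}P(V>2\ell)\,d\ell
\le2^{-p-1}E(V\wedge R)^p+\varepsilon^{-p}EK^p .
\]
We absorb the first term on the right and let $R\to\infty$, obtaining
\[
E\Big(\esssup_{I\times\cO}v^+\Big)^p
\le2^{p+1}\varepsilon^{-p}\,E\big(\|v_{t_0}^+\|_\infty+L\big)^p .
\]
The paths of $v$ are continuous in $L^2_{loc}(\cO)$, so
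$\|v_{t_0}^+\|_\infty\le\|v^+\|_{\infty,\infty;t_0}$ when $t_0>0$. The theorem
follows by applying the last display to $\lceil t/\varepsilon\rceil$ consecutive
intervals covering $[0,t]$.\qed

\section{Maximum principle for local solutions}

\subsection{The main theorem}

We return to the quasilinear problem. Let
\[
M_t=m+\int_0^tb_s\,ds+\sum_j\int_0^t\sigma_{j,s}\,dB^j_s
\]
be a real It\^o process. As in \cite{DMZ}, put
\[
\bar f^0=f(S',\nabla S')-f',\qquad \bar g^0=g(S',\nabla S')-g',\qquad
\bar h^0=h(S',\nabla S')-h' .
\]
We measure a triple of fields by
\[
D_t(f,g,h)=\|f^+\|^*_{\theta;t}+\big(\||g|^2\|^*_{\theta;t}\big)^{1/2}
+\big(\||h|^2\|^*_{\theta;t}\big)^{1/2}.
\]

\begin{theorem}\label{main}
Assume {\rm(H)}, {\rm(HIL)}, {\rm(OL)} and {\rm(HOL)}. Let $\theta\in(0,1)$ and
$p>0$, and suppose that
\[
E\Big[m^2+\int_0^T|\sigma_s|^2ds
+\Big(\int_0^T|b_s|^{\frac1{1-\theta}}ds\Big)^{p(1-\theta)}\Big]<\infty .
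\]
Let $(u,\nu)$ be a local solution of \eqref{eq} with $u\le M$ on $\partial\cO$,
and let $N\ge0$ be a random variable with $|S'-M|\le N$ on $\partial\cO$. Then,
for all $t\le T$,
\begin{equation}\label{mp}
\begin{split}
E\|(u-M)^+\|^p_{\infty,\infty;t}\le k(p,t)\,E\Big[N^p
&+\|(\xi-S'_0)^+\|_\infty^p+D_t(\bar f^0,\bar g^0,\bar h^0)^p\\
&+\|(S'_0-m)^+\|_\infty^p+D_t(f'-b,g',h'-\sigma)^p\Big],
\end{split}
\end{equation}
where $k(p,t)$ depends only on $p$, $t$ and the structure constants.
\end{theorem}

\begin{proof}
We have $(u-M)^+\le(u-S')^++(S'-M)^+$, and both $u-S'$ and $S'-M$ are at most $N$
on $\partial\cO$. We apply Theorem \ref{core} to each.

The pair $(u-S',\nu)$ is a local solution for the obstacle $S-S'\le0$ and the
coefficients $f(u,\nabla u)-f'$, $g(u,\nabla u)-g'$, $h(u,\nabla u)-h'$. By (H),
these satisfy \eqref{growth} with $F=(\bar f^0)^+$ and
$G^2=|\bar g^0|^2+|\bar h^0|^2$. This accounts for the first line of \eqref{mp}.

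If $b$ is bounded, the pair $(S'-M,0)$ is a local solution for the obstacle
$(S'-M)\wedge0$ and the coefficients $f'-b$, $g'$, $h'-\sigma$. These satisfy
\eqref{growth} with $F=(f'-b)^+$ and $G^2=|g'|^2+|h'-\sigma|^2$, which accounts
for the second line. In general, replace $b$ by $b^n=(b\wedge n)\vee(-n)$ in this
step, and let $e_n$ be the norm of $b-b^n$ in $L^{1/(1-\theta)}(0,T)$. This
changes $M$ and the bound $N$ by at most $T^\theta e_n$, and $D_t$ by at most
$e_n$. Since $Ee_n^p\to0$ by dominated convergence, the estimate follows.
\end{proof}

\begin{remark}
Let $p\ge2$ and $N=0$. The assumptions on $M$ in \cite[Theorem 4.6]{DMZ} imply
ours, and $(\xi-S'_0)^+\le|(\xi-m)^+-(S'_0-m)|$. Hence \eqref{mp} implies the
estimate of that theorem. Its second form, with separate norms of $b$ and
$\sigma$, follows from the triangle inequality and \eqref{endpoint}. The further
hypotheses (HI$2p$), (HO$\infty p$) and (HD$\theta p$) of \cite{DMZ} serve here
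only to make the right side finite. If instead $S'$ has null boundary values and
$M$ is arbitrary, one may take $N=\sup_{s\le T}|M_s|$.
\end{remark}

\begin{remark}
The two-sided estimate for null boundary values \cite[Theorem 3.1]{DMZ} follows
as well. Suppose that \eqref{growth} holds for $-v$ and its coefficients. Then so
does Lemma \ref{energy}: in It\^o's formula for $r\mapsto\varphi_n(-r)$, the
measure term is $-\int\varphi_n'(-\zeta v)\zeta\,d\nu\le0$. The rest of Section 3
is unchanged. It remains to estimate the positive parts of $\pm(u-S')$ and
$\pm S'$, with $N=0$ and with $F=|\bar f^0|$ and $F=|f'|$ respectively.
\end{remark}

\subsection{The boundary term and the case $\theta=0$}

In the statement of \cite[Theorem 4.6]{DMZ}, the boundary values of $S'$ are free
and there is no term $N$. The proof there subtracts $M$ and then invokes an
estimate established for a dominating process with null boundary values, which
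amounts to $N=0$. Some such condition is necessary.

\begin{example}\label{exN}
Take $\cO=(0,1)$ and $a=1$, and let $\xi,f,g,h,f',g',h',M$ vanish. Let $S'$ solve
the heat equation with $S'_0=0$ and boundary value $t$ at time $t$, so that
$S'>0$ for $t>0$. Put $S=\zeta S'\le S'$ for a nonzero cutoff $\zeta$. This
obstacle itself solves a linear equation with square integrable data and null
boundary values. By the existence theorem of \cite{DMZa}, problem \eqref{eq} has
a solution $u$ with null boundary values. Every term on the right of \eqref{mp}
other than $N^p$ is zero. The left side is positive for $t>0$, because $u\ge S$.
\end{example}

The value $\theta=0$ is also allowed in \cite{DMZ}, although the ratio
$(d+2\theta)/d$ of consecutive Moser exponents is then $1$. The estimate fails
for this value.

\begin{example}\label{extheta}
Take $\cO=(-1,1)$, $T=1$ and $a=1$, and let $\xi,f,h,S,S',M$ and $f',g',h'$
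vanish. Put
\[
g_t(x)=\psi(t)\operatorname{sgn}x,\qquad
\psi(t)=\frac1{\sqrt{1-t}\,\log\frac e{1-t}} .
\]
Since $(\infty,1)\in\Gamma_0^*$, we have
$\||g|^2\|^*_{0;1}\le\int_0^1\psi^2=1$. Let $q_s(x,y)$ be the Dirichlet heat
kernel. The function $u_t(x)=2\int_0^t\psi(s)q_{t-s}(x,0)\,ds$ is nonnegative, is
continuous on $[0,1)\times\cO$, and solves \eqref{eq} with $\nu=0$. As
$q_s(0,0)\ge c's^{-1/2}$ on $(0,1]$ for some $c'>0$,
\[
u_t(0)\ge2c'\int_0^t\frac{ds}{(1-s)\log\frac e{1-s}}\longrightarrow\infty
\qquad\text{as }t\uparrow1 .
\]
\end{example}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{cutoff}]
We use the classical Hardy inequality attached to a superharmonic function (see
for instance \cite{Anc}). If $H>0$ is locally Lipschitz and $-\Delta H\ge0$ in
$\cO$, then
\begin{equation}\label{hardy}
\|\phi\,\nabla\log H\|_2\le2\|\nabla\phi\|_2,\qquad \phi\in H^1_0(\cO).
\end{equation}
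For $\phi\in C_c^\infty(\cO)$, this follows by testing $-\Delta H\ge0$ with
$\phi^2/H$ and using the Cauchy--Schwarz inequality. Fatou's lemma gives the
general case.

Let $\cO_i\Subset\cO$ be smooth open sets increasing to $\cO$. Let
$U\in H^1_0(\cO)$ solve $-\Delta U=1$ in $\cO$, so that $U$ is smooth and
positive. Let $U_i$ be the corresponding function for $\cO_i$, extended by zero.
It is nonnegative and Lipschitz, and $-\Delta U_i\le1$ in $\cO$. Thus $H_i=U-U_i$
is superharmonic in $\cO$, harmonic in $\cO_i$, and positive.

For the Dirichlet scalar product, $U_i$ is the projection of $U$ on
$H^1_0(\cO_i)$. Hence $H_i\to0$ in $H^1_0(\cO)$ and, by harmonicity, in
$C^1_{loc}(\cO)$. The functions $\eta_i=U_i/U=1-H_i/U$ are Lipschitz, have
compact support and values in $[0,1]$, and tend to $1$ in $C^1_{loc}(\cO)$.
Moreover
\[
|\nabla\eta_i|\le|\nabla\log H_i|+|\nabla\log U| ,
\]
so \eqref{hardy} gives $\|\phi\nabla\eta_i\|_2\le4\|\nabla\phi\|_2$. The left
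side tends to $0$ for $\phi\in C_c^\infty(\cO)$, and therefore for all
$\phi\in H^1_0(\cO)$. By dominated convergence,
$E\|w\nabla\eta_i\|^2_{2,2;T}\to0$.

The mollifications of $\eta_i$ converge to it uniformly, and their gradients
converge boundedly a.e. We can thus choose cutoffs $\zeta_i$ with
$|\zeta_i-\eta_i|\le1/i$ and $E\|w\nabla(\zeta_i-\eta_i)\|^2_{2,2;T}\le1/i$. A
subsequence has the required almost sure convergence.
\end{proof}

\end{document}
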